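\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mn}{\mathbb{M}_n}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Characters of surface groups via a rank-one corner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Ioana and Vigdorovich proved that every tracial representation of a surface group, or of a non-abelian free group, is a Wasserstein limit of factorial non-amenable ones. We give a short elementary proof. The representation is amplified to $n\times n$ matrices, a free Haar unitary is placed in a rank-one corner, and one generator is multiplied by a diagonal scalar matrix. Factoriality and non-amenability are both checked in the corner, and one algebraic lemma carries them to the whole representation.
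\end{abstract}

\maketitle

\section{Introduction}

For $g\geq 2$, let
\[
\Gamma_g=\langle a_1,b_1,\dots,a_g,b_g\mid [a_1,b_1]\cdots[a_g,b_g]\rangle,
\qquad [x,y]=xyx^{-1}y^{-1},
\]
be the fundamental group of the closed orientable surface of genus $g$, and let $F_g$ be the free group on $a_1,\dots,a_g$. Following \cite{GIV}, the symbol $\Gamma_g^*$ stands for either group.

A \emph{tracial representation} of a countable group $\Gamma$ is a unitary representation $\pi$ together with a faithful normal tracial state $\tau$ on the von Neumann algebra $M_\pi=\pi(\Gamma)''$. It is \emph{factorial} if $M_\pi$ is a factor. It is \emph{amenable}, in the sense of Bekka \cite{Be90}, if $\pi\otimes\bar\pi$ has almost invariant vectors. Our purpose is to give a simple proof of the main theorem of \cite{GIV}.

\begin{theorem}[Gao--Ioana--Vigdorovich]\label{thm:main}
Every tracial representation of $\Gamma_g^*$ is a limit, in the Wasserstein topology, of tracial representations that are factorial and non-amenable.
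\end{theorem}

The functions $\tau\circ\pi$ are the \emph{traces} of $\Gamma$. Under pointwise convergence they form a metrizable Choquet simplex $\mathrm{Tr}(\Gamma)$ \cite[Theorem 3.1.18]{Sa71}. Its extreme points, the \emph{characters}, correspond to the factorial representations. By \cite{LOS78}, there is only one metrizable simplex with more than one point whose extreme points are dense, namely the Poulsen simplex. Since Wasserstein convergence implies pointwise convergence of traces, the theorem has the following consequence, also from \cite{GIV}.

\begin{corollary}\label{cor:poulsen}
The characters of $\Gamma_g^*$ are dense in $\mathrm{Tr}(\Gamma_g^*)$, which is therefore the Poulsen simplex.
\end{corollary}

For free groups the corollary is due to Orovitz, Slutsky and Vigdorovich \cite{OSV}, who asked about surface groups. Ioana, Spaas and Vigdorovich \cite{ISV} treated general free products and obtained density of characters in the Wasserstein topology. The proof of Theorem \ref{thm:main} in \cite{GIV}, which is the only earlier one we know, is organized around the splitting $\Gamma_g=F_2*_\Z F_{2g-2}$. It makes four successive perturbations. Two are tensor products with a specially built representation of $F_2$. The other two take place in amalgamated free products of von Neumann algebras, and the last relies on Popa's intertwining theory through \cite[Theorem 1.1]{IPP08}.

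Our proof does not use this splitting, amalgamated free products or intertwining theory. It rests on the observation that the surface relation puts no constraint on the $a_i$ once all the $b_i$ are trivial. We take $n$ copies of $\pi$ and replace one of them, the \emph{corner}, by a representation which kills the $b_i$, leaves $a_1$ unchanged, and sends $a_2$ to a free Haar unitary. In the corner, the required properties follow from looking at the first letter of a reduced word. Because $a_1$ was left unchanged, it still commutes with all scalar $n\times n$ matrices. We may therefore multiply $b_1$ by such a matrix $u$ without breaking the relation. If $u$ is close to the identity and the corner is cyclic for $u$, this ties the corner to the other copies at little cost. The same argument handles free groups, as well as some further groups (Remark \ref{rem:more}).

Several ingredients are borrowed. The identity $[a,bu]=[a,b]$, for $u$ commuting with $a$, underlies Goldman's twist flows \cite{Go86} and is the basis of the third perturbation method of \cite{GIV}. We also take from \cite{GIV} the device of making a small change to a generator in order to control a high power of it. Matrix amplifications in which a rank-one projection is moved around by unitaries appear in \cite{OSV}, and free Haar unitaries are adjoined in \cite{ISV}. Lemma \ref{lem:free} is standard: its first two parts go back to Popa \cite{Po83}, and the third is the usual paradoxical decomposition of a free group. We include its proof. The new points are the choice of the corner and the use of Lemma \ref{lem:ideal} to obtain factoriality and non-amenability together.

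\section{Preliminaries}

A tracial von Neumann algebra $(M,\tau)$ is a von Neumann algebra with a faithful normal tracial state. We put $\|x\|_2=\tau(x^*x)^{1/2}$ and let $M$ act by left multiplication on the completion $L^2(M)$. The matrix algebra $\Mn=\Mn(\C)$ carries its normalized trace. Any homomorphism $\rho:\Gamma\to\cU(M)$ is a tracial representation, with the trace of $M$ restricted to $M_\rho\subset M$.

Let $S$ be a finite generating set of $\Gamma$. The Wasserstein distance \cite{BV01} between tracial representations $\pi$ and $\rho$ is the infimum of
\[
\Big(\sum_{s\in S}\|\pi(s)-\rho(s)\|_2^2\Big)^{1/2}
\]
over all trace-preserving embeddings of $M_\pi$ and $M_\rho$ into a common tracial von Neumann algebra.

A positive functional $\psi$ on $\cB(\cH)$ is \emph{invariant} under a unitary $U$ if $\psi(UXU^*)=\psi(X)$ for all $X\in\cB(\cH)$. We need only the easy direction of Bekka's characterization of amenability \cite{Be90}.

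\begin{lemma}\label{lem:state}
Let $\rho:\Gamma\to\cU(\cH)$ be a representation such that no state on $\cB(\cH)$ is invariant under $\rho(\Gamma)$. Then $\rho$ is non-amenable, as is every representation quasi-equivalent to $\rho$.
\end{lemma}

\begin{proof}
A representation $\rho'$ quasi-equivalent to $\rho$ is contained in a multiple of $\rho$, so $\rho'\otimes\bar\rho'$ is contained in $\rho\otimes\kappa$ for some representation $\kappa$. If $\rho\otimes\kappa$ had almost invariant unit vectors $\xi_j$, any weak$^*$ cluster point of the states $X\mapsto\langle (X\otimes 1)\xi_j,\xi_j\rangle$ would be invariant under $\rho(\Gamma)$.
\end{proof}

Given a tracial von Neumann algebra $M$, let $N=M*L\Z$ be the tracial free product \cite{VDN92}, and let $w$ be the canonical unitary generator of $L\Z$. A \emph{reduced word} is a product
\[
w^{k_0}y_1w^{k_1}\cdots y_\ell w^{k_\ell},\qquad \ell\geq 0,
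\]
where $y_i\in M$, $\tau(y_i)=0$, $k_i\in\Z$, and $k_i\neq0$ for $0<i<\ell$. By the construction of the free product, reduced words span a dense subspace of $L^2(N)$, and words with different sequences $(k_0,\dots,k_\ell)$ are orthogonal.

\begin{lemma}\label{lem:free}
Let $a,c\in\cU(M)$ with $\tau(a)=0$.
\begin{enumerate}
\item If $x\in N$ and $wx=xc$, then $x=0$.
\item If $x\in N$ commutes with $w$ and $a$, then $x$ is a scalar.
\item A positive functional on $\cB(L^2(N))$ that is invariant under $w$ and $a$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cK_k$ be the closed span of the reduced words with $k_0=k$, and let $\cK_k^\circ$ be the closed span of those which also have $\ell\geq1$. Then $L^2(N)=\bigoplus_{k\in\Z}\cK_k$ and $\cK_k=\C w^k\oplus\cK_k^\circ$. Multiplying out words gives
\[
w\cK_k=\cK_{k+1},\qquad w\cK_k^\circ w^*=\cK_{k+1}^\circ,\qquad \cK_kM\subset\cK_k,\qquad a\cK_k\subset\cK_0\ \text{ for }k\neq0 .
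\]
For the third relation, split the last letter of the product into a scalar and an element of trace zero. Neither term has a different $k_0$.

(1) The unitary $\xi\mapsto w\xi c^*$ fixes $x$ and maps $\cK_k$ onto $\cK_{k+1}$. So the components of $x$ in the spaces $\cK_k$ all have the same norm, which must be $0$.

(2) In the same way, the unitary $\xi\mapsto w\xi w^*$ shows that the components of $x$ in the spaces $\cK_k^\circ$ vanish. Hence $x=\sum_k\alpha_kw^k$ with $\alpha_k\in\C$. Now $ax\in\cK_0$, while the component of $xa$ in $\cK_k$ is $\alpha_kw^ka$. Thus $\alpha_k=0$ for $k\neq0$.

(3) Let $\psi$ be such a functional, and let $P_k$ be the projection onto $\cK_k$. The $P_k$ are mutually orthogonal and $wP_kw^*=P_{k+1}$, so $\psi(P_0)=0$. Since $a(1-P_0)a^*\leq P_0$, also $\psi(1-P_0)=0$. Hence $\psi(1)=0$.
\end{proof}

\section{The corner method}\label{sec:corner}

Keep $M$, $N$ and $w$ as above, fix $n\geq 2$, and let $N\otimes\Mn$ act on $\cH=L^2(N)\otimes\C^n$. Let $p\in\Mn$ be the rank-one projection with all entries equal to $1/n$, and write $p^\perp=1-p$. Let $u\in\Mn$ be a diagonal unitary with distinct diagonal entries. Given $a,b,b',c\in\cU(M)$ with $\tau(a)=0$, consider the unitaries
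\begin{equation}\label{eq:ABC}
A=a\otimes1,\qquad
B=(b\otimes p^\perp+b'\otimes p)(1\otimes u),\qquad
C=c\otimes p^\perp+w\otimes p .
\end{equation}
The pair $A,C$ acts in the corner $1\otimes p$ as the pair $a,w$ of Lemma \ref{lem:free}. The role of $B$ is to connect this corner to the rest of $\cH$.

\begin{lemma}\label{lem:ideal}
Let $J$ be a left ideal of $\cB(\cH)$ with $1\otimes p\in J$ and $JB\subset J$. Then $1\in J$.
\end{lemma}

\begin{proof}
We have $b'\otimes pu=(1\otimes p)B\in J$. Hence $1\otimes pu\in J$, and so
\[
B-b\otimes u=(b'-b)\otimes pu\in J .
\]
For $X\in J$ it follows that $X(b\otimes u)=XB-X(B-b\otimes u)\in J$. Starting from $X=1\otimes p$ and iterating, we get $b^k\otimes pu^k\in J$, and thus $1\otimes pu^k\in J$, for all $k\geq0$. Each diagonal matrix unit $e_{jj}$ is a polynomial in $u$, so $1\otimes pe_{jj}\in J$. As $e_{jj}=n\,e_{jj}pe_{jj}$, we obtain $1\otimes e_{jj}\in J$. Now sum over $j$.
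\end{proof}

\begin{proposition}\label{prop:criterion}
Any representation $\rho:\Gamma\to\cU(N\otimes\Mn)$ whose image contains $A$, $B$ and $C$ is factorial and non-amenable.
\end{proposition}

\begin{proof}
Let $z$ be in the center of $M_\rho\subset N\otimes\Mn$. Write $z=(z_{ij})$ as a matrix over $N$, using an orthonormal basis of $\C^n$ whose first vector spans the range of $p$. In this basis $A=\diag(a,\dots,a)$ and $C=\diag(w,c,\dots,c)$. The first rows of the equations $Az=zA$ and $Cz=zC$ give
\[
az_{11}=z_{11}a,\qquad wz_{11}=z_{11}w,\qquad wz_{1j}=z_{1j}c\ \text{ for }j\geq2 .
\]
By Lemma \ref{lem:free}(1) and (2), $z_{1j}=0$ for $j\geq 2$ and $z_{11}$ is a scalar $\alpha$. So the left ideal
\[
J=\{X\in\cB(\cH):X(z-\alpha)=0\}
\]
contains $1\otimes p$. Also $JB\subset J$, because $z$ commutes with $B$. Lemma \ref{lem:ideal} yields $z=\alpha$, so $\rho$ is factorial.

Next, suppose that $\psi$ is a state on $\cB(\cH)$ invariant under $\rho(\Gamma)$. For $Y\in\cB(L^2(N))$ we have
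\[
A(Y\otimes p)A^*=aYa^*\otimes p,\qquad C(Y\otimes p)C^*=wYw^*\otimes p .
\]
Thus the positive functional $Y\mapsto\psi(Y\otimes p)$ is invariant under $a$ and $w$, and it vanishes by Lemma \ref{lem:free}(3). So the left ideal
\[
J=\{X\in\cB(\cH):\psi(X^*X)=0\}
\]
contains $1\otimes p$. Also $JB\subset J$, because $\psi$ is invariant under $B$. Lemma \ref{lem:ideal} yields $\psi(1)=0$, a contradiction. By Lemma \ref{lem:state}, $\rho$ is non-amenable.
\end{proof}

\section{Completing the proof of Theorem \ref{thm:main}}

Let $\pi$ be a tracial representation of $\Gamma_g^*$. Fix $n\geq2$ and put $m=n^2$. Let $\zeta$ be the $m$-th root of $-1$ with the smallest positive argument, so that $|\zeta-1|\leq4/m$, and set
\[
u=\diag(\zeta^2,\zeta^4,\dots,\zeta^{2n})\in\Mn .
\]
The diagonal entries of $u$ are distinct, $u^m=1$, and $\|u-1\|\leq 2n|\zeta-1|\leq 8/n$.

We first arrange that $a_1^m$ has trace zero. Let $M=M_\pi\oplus M_\pi$, with weight $1/2$ on each summand, and embed $M_\pi$ diagonally. Define $\pi_1:\Gamma_g^*\to\cU(M)$ by
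\[
\pi_1(a_1)=(\pi(a_1),\zeta\pi(a_1)),\qquad \pi_1(s)=(\pi(s),\pi(s))\ \text{ for the other generators }s .
\]
This is a representation, since scalars do not affect commutators. As $\zeta^m=-1$, the unitary $a=\pi_1(a_1)^m$ has trace zero.

Now we insert the corner. Let $N=M*L\Z$, and let $w$ and $p$ be as in Section \ref{sec:corner}. Define $\sigma:\Gamma_g^*\to\cU(N)$ by
\[
\sigma(a_1)=\pi_1(a_1),\qquad\sigma(a_2)=w,\qquad\sigma(s)=1\ \text{ for the other generators }s .
\]
In the case of $\Gamma_g$ the relation holds because every $\sigma(b_i)$ is $1$. Then
\[
\pi_2(\gamma)=\pi_1(\gamma)\otimes p^\perp+\sigma(\gamma)\otimes p
\]
is a representation of $\Gamma_g^*$ in $\cU(N\otimes\Mn)$, and $\pi_2(a_1)=\pi_1(a_1)\otimes1$.

Finally, put $t=b_1$ for $\Gamma_g$ and $t=a_1$ for $F_g$, and set
\[
\rho(t)=\pi_2(t)(1\otimes u),\qquad\rho(s)=\pi_2(s)\ \text{ for the other generators }s .
\]
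Since $\|p\|_2=1/\sqrt n$, the three modifications together give
\begin{equation}\label{eq:close}
\|\rho(s)-\pi(s)\otimes1\|_2\leq\frac4{n^2}+\frac2{\sqrt n}+\frac8n
\qquad\text{for every generator }s .
\end{equation}
Moreover $\rho(t)=B$ and $\rho(a_2)=C$ in the notation \eqref{eq:ABC}, with $b=\pi_1(t)$, $b'=\sigma(t)$ and $c=\pi_1(a_2)$, all of which lie in $\cU(M)$. To apply Proposition \ref{prop:criterion}, it remains to see that $\rho$ is a representation and that $\rho(a_1)^m=A$.

\subsection*{The surface group case}
Here $\rho(a_1)=\pi_1(a_1)\otimes1$, so $\rho(a_1)^m=A$. As $\rho(a_1)$ commutes with $1\otimes u$,
\[
[\rho(a_1),\rho(b_1)]=[\pi_2(a_1),\pi_2(b_1)(1\otimes u)]=[\pi_2(a_1),\pi_2(b_1)] .
\]
The other commutators are the same for $\rho$ and $\pi_2$, so $\rho$ respects the surface relation.

\subsection*{The free group case}
Here there is no relation to check. We have $\rho(a_1)=\pi_1(a_1)\otimes u$, and so $\rho(a_1)^m=a\otimes u^m=A$.

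\medskip

In both cases Proposition \ref{prop:criterion} shows that $\rho$ is a factorial non-amenable tracial representation. By \eqref{eq:close}, its Wasserstein distance to $\pi$ tends to $0$ as $n\to\infty$. This proves Theorem \ref{thm:main}. \qed

\begin{remark}\label{rem:more}
It is asked in \cite{GIV} whether other amalgamated free products have a Poulsen trace simplex. Let $K$ be a finitely generated group, let $k\in K$, and suppose that some surjective homomorphism $\theta:K\to\Z$ vanishes on $k$. Then Theorem \ref{thm:main} and Corollary \ref{cor:poulsen} hold for
\[
\Gamma=\big(\langle a_1,b_1\rangle*K\big)\big/\langle\!\langle[a_1,b_1]k\rangle\!\rangle .
\]
Indeed, choose a finite generating set of $K$ containing an element $a_2$ with $\theta(a_2)=1$, and define $\sigma(\gamma)=w^{\theta(\gamma)}$ for $\gamma\in K$. The rest of the proof for $\Gamma_g$ is unchanged. This covers the closed non-orientable surfaces of genus $h\geq4$: take $K$ free on $c_1,\dots,c_{h-2}$ and $k=c_1^2\cdots c_{h-2}^2$, with $\theta(c_1)=1$, $\theta(c_2)=-1$ and $\theta(c_i)=0$ for $i>2$.
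\end{remark}

\end{document}
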